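\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\calS}{{\mathcal{S}}}
\newcommand{\calT}{{\mathcal{T}}}
\DeclareMathOperator{\ShArc}{ShArc}

\begin{document}
\title[Short arcs on surfaces]{The homotopy type of the space of short arcs on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the space of short holomorphic arcs of any complex surface singularity is weakly homotopy equivalent to a union of components of the free loop space of the smooth locus, and we compute each component.
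\end{abstract}

\maketitle

\section{Introduction}

Nash~\cite{Na} proposed to study a singularity through the space of arcs that pass through it. His question concerned the irreducible components of this space, and for surfaces it was answered by Fern\'andez de Bobadilla and Pe Pereira~\cite{BP} (see also~\cite{FD}). In their proof, as in the earlier work~\cite{Pe}, an arc is a holomorphic map from a disc, which may return to the singular point away from the origin.

Koll\'ar and N\'emethi~\cite{KN} began the study of the topology of spaces of such discs. They call a holomorphic map from the closed unit disc to a singularity $(X,O)$ a \emph{short arc} if the preimage of $O$ is exactly the origin. A short arc is determined by its boundary, which is a loop in $X\setminus\{O\}$. So the space of short arcs is a subspace of the free loop space of $X\setminus\{O\}$, and the basic problem is to compare the two. For normal surfaces the main theorem of~\cite{KN} does this on connected components: two short arcs lie in the same component if and only if their boundaries are freely homotopic. For quotient singularities every free homotopy class occurs. For short arcs in higher dimension see also~\cite{JK}.

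This leaves open the problem of determining the homotopy type of the space of short arcs, and of deciding whether it depends only on the link. The results we know in this direction concern sets of arcs whose orders of contact are fixed in advance. The components of the contact loci of plane branches are found in~\cite{BBLFP}, and the topology of the contact loci of plane curves is studied in~\cite{BL}. The arcs with a given contact vector along a normal crossings divisor have the homotopy type of the space of their leading terms (see~\cite{Bu}). The space of short arcs is not in general a disjoint union of such pieces: already on $\CC^2$ the arcs of all orders lie in one component.

We solve the problem for all surfaces, and we allow the point $O$ to be replaced by a curve. Let $(X,O)$ be a reduced complex surface germ. Let $Z\subset X$ be a nowhere dense closed analytic subset containing $O$ and the singular locus. We write $\ShArc(X,Z)$ for the space of holomorphic discs $\gamma$ in a small representative $X$ with $\gamma^{-1}(Z)=\{0\}$, and $\Lambda$ for free loop spaces.\\

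\noindent\textbf{Main Theorem.}
{\em The inclusion of $\ShArc(X,Z)$ in $\Lambda(X\setminus Z)$ is a weak homotopy equivalence onto the union of the components that it meets.}\\

Thus any family of loops parametrized by a finite connected complex can be deformed to a family of boundaries of short arcs, provided that one of its members can. The deformation may be taken constant on a subcomplex where the loops already bound short arcs.

For a normal singularity and $Z=\{O\}$ we obtain the following description (Corollaries~\ref{list} and~\ref{dichotomy}). The fundamental group of the component of an arc is the centralizer of its boundary in the fundamental group of the link. For a quotient singularity, the space of short arcs is weakly equivalent to the whole free loop space of the link, and each component has non-zero homology in every degree $\geq 2$. For any other singularity, each component is weakly equivalent to a circle, a torus or an aspherical Seifert piece of the link, and the list can be read from the resolution graph. In particular the weak homotopy type depends only on the oriented link. The Main Theorem also holds for isolated quotient singularities of any dimension $\geq 2$, but it fails for threefolds in general.

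The proof goes as follows. Suppose that $X$ is normal, and leave aside the case in which $Z$ is a quotient singular point. We contract the rational twigs of a resolution and obtain a surface $Y$ with a divisor $D$. The difficulty is that, when short arcs converge, their liftings to $Y$ could in principle break off components of $D$. We fix the class $g\in\pi_1(X\setminus Z)$ of the boundary and determine all the possible centres of the lifting, in the universal cover. Two different centres are joined by a path in the Bass--Serre tree. An Euler characteristic argument controls the vertices which this path can cross, and the negativity of the intersection form then excludes the path. It follows that the set of centres is a point or a plane and that no breaking occurs. The arcs with centre in a small open set can be shrunk into a convex set, and this finishes the argument. The list of classes is the one of~\cite{KN}, and centralizers in $3$-manifold groups are classical~\cite{JS}. Our argument recovers both and assumes neither.

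For quotient singularities the breaking does occur, and it produces the higher homology. There we push all the returns of an arc into the origin by moving the zeros of its coordinates. The technique of moving zeros comes from Segal's work on rational functions~\cite{Se}.

The last Section treats non-normal surfaces and gives the counterexample in dimension three.

\section{Preliminaries}

\subsection{}\label{arcs}
We embed $(X,O)$ in some $\CC^N$ and choose a real analytic function $\rho\geq 0$ on it which vanishes only at $O$, for instance the square of the norm. From now on $X$ denotes the representative $\{\rho<\epsilon\}$, with $\epsilon$ small enough, and $U:=X\setminus Z$. The homotopy type of $U$ does not depend on these choices~\cite{Du}. If $Z=\{O\}$ it is that of the link.

Let $\DD\subset\CC$ be the closed unit disc, with coordinate $t$.

\begin{definition}[\cite{KN}]
A {\em short arc} is a continuous map $\gamma:\DD\to X$, holomorphic in the interior, such that $\gamma^{-1}(Z)=\{0\}$. The set $\ShArc(X,Z)$ of short arcs carries the topology of uniform convergence.
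\end{definition}

By the maximum principle, restriction to the unit circle embeds $\ShArc(X,Z)$ as a topological subspace of $\Lambda U$.

By \emph{shrinking} we mean the homotopy which replaces $\gamma(t)$ by $\gamma(rt)$, with $0<r\leq 1$. It shows that the homotopy type does not change if arcs are required to be holomorphic in a neighbourhood of $\DD$, as in~\cite{KN}. When $Z=\{O\}$ it also shows that the weak homotopy type does not change if $X$ is replaced by any other open neighbourhood of $O$.

\subsection{}\label{marked}
Until Section~\ref{last} we assume that $X$ is normal, so that $U$ is a connected manifold. Let $\hat U$ be its universal cover and $G$ the group of deck transformations. For $g\in G$ put
$$\calP_g:=\{\ell:\RR\to\hat U\ \text{continuous}\ :\ \ell(s+1)=g\,\ell(s)\}.$$
The components of $\Lambda U$ correspond to the conjugacy classes of $G$. The space $\calP_g$ is a Galois covering of the component of $g$, and the group of this covering is the centralizer $C(g)$. The map $\ell\mapsto\ell(0)$ is a fibration of $\calP_g$ over $\hat U$ whose fibres are spaces of paths with fixed ends. Hence $\calP_g$ is weakly contractible if $U$ is aspherical.

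Let $\calS_g\subset\calP_g$ be the preimage of $\ShArc(X,Z)$. Its elements are called \emph{marked arcs}. Comparing the homotopy sequences of the two coverings, we see that the Main Theorem follows from the next assertion:
\begin{equation}\label{goal}
\text{if $\calS_g\neq\emptyset$, then $\calS_g\subset\calP_g$ is a weak homotopy equivalence.}
\end{equation}

Let $\HH$ be the open upper half plane and put $t=e^{2\pi i w}$. A marked arc over $\gamma$ extends uniquely to a lifting $\hat\gamma:\overline\HH\to\hat U$ of $\gamma|_{\DD\setminus\{0\}}$. It satisfies $\hat\gamma(w+1)=g\,\hat\gamma(w)$ and depends continuously on the marked arc, uniformly on compact sets. Shrinking lifts to the homotopy $\hat\gamma(w+ir)$, with $r\geq 0$.

\subsection{}\label{criteria}
We use two criteria for weak equivalence. The first is that an inclusion $A\subset B$ is a weak equivalence if and only if, for every $k\geq 0$, every map $(D^k,S^{k-1})\to(B,A)$ is homotopic, as a map of pairs, to a map into $A$. The second is the following case of Theorem~6 of~\cite{Mc}.

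\begin{theo}[\cite{Mc}]\label{mccord}
Let $c:S\to F$ be a continuous map. Suppose that $F$ has a basis of open sets $V$ for which $c^{-1}(V)\to V$ is a weak homotopy equivalence. Then $c$ is a weak homotopy equivalence.
\end{theo}

We say that we are in the \emph{quotient case} if $Z=\{O\}$ and $(X,O)$ is a quotient singularity or a smooth point. In Sections~\ref{divisors}, \ref{centres} and~\ref{aspherical} we assume that we are not in the quotient case.

\section{Loops and divisors}\label{divisors}

\subsection{}\label{model}
Among the resolutions $\pi:\tilde X\to X$ which are isomorphisms over $X\setminus\{O\}$, and for which $\tilde D:=\pi^{-1}(Z)$ is a simple normal crossings divisor, choose one with the least number of components of $\tilde D$. The compact components of $\tilde D$ have a negative definite intersection matrix. The other components are discs, each meeting the rest of $\tilde D$ in at most one point.

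The inverse of the intersection matrix has non-positive entries (see for instance~\cite[Section~3]{BP}). So we can attach a number $z_E>0$ to each compact component $E$ in such a way that
\begin{equation}\label{negative}
\Big(\sum_E z_EE\Big)\cdot E'<0\quad\text{for every compact component $E'$.}
\end{equation}
For the non-compact components we put $z_E=0$.

The \emph{valence} of a component is the number of points where it meets the others. A \emph{twig} is a chain $E_1,\dots,E_k$ of compact rational components in which $E_1$ has valence $1$ and the others have valence $2$. The divisor $\tilde D$ is not a chain of compact rational curves, since we are not in the quotient case. Hence the maximal twigs are disjoint, and each of them is attached at one point to a component which lies in no twig. By minimality no twig contains a $(-1)$-curve.

Let $Y$ be the surface obtained by contracting the maximal twigs, and let $D=\bigcup_iD_i$ be the image of $\tilde D$. We identify $Y\setminus D$ with $U$. The points where two components of $D$ meet are called \emph{nodes}, and the images of the twigs are called \emph{cone points}. The cone points are Hirzebruch--Jung singularities. So, writing $\Delta$ for the open unit disc, each $p\in D$ has arbitrarily small \emph{standard neighbourhoods} $N$, with $p$ at the origin, of one of the following forms:
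\begin{enumerate}[(a)]
\item if $p$ is a node, $(N,N\cap D)=(\Delta^2,\{xy=0\})$;
\item otherwise $(N,N\cap D)=(\Delta^2,\{y=0\})/\mu_n$, where $\zeta\in\mu_n$ acts by $(x,y)\mapsto(\zeta^qx,\zeta y)$ and $\gcd(q,n)=1$.
\end{enumerate}
In (b) the order $n=n_p$ is at least $2$ at the cone points and is $1$ elsewhere.

Let $B_i$ be the orbifold obtained from $D_i$ by removing its $\nu_i$ nodes and giving each cone point $p$ the order $n_p$. Its Euler characteristic is
$$\chi(B_i)=\chi(D_i)-\nu_i-\sum_{p\in B_i}\Big(1-\frac1{n_p}\Big).$$

\begin{lema}\label{euler}
If $D_i$ is compact then $\chi(B_i)\leq 0$. If moreover $\chi(B_i)=0$ and $\nu_i>0$, then $B_i$ is either $\CC^*$ without cone points, or $\CC$ with two cone points of order $2$.
\end{lema}
\begin{proof}
Suppose that $\chi(B_i)>0$. Then $D_i$ is rational and $\nu_i\leq 1$. If $\nu_i=1$ there is at most one cone point, so the strict transform of $D_i$ lies in a twig, which is absurd. If $\nu_i=0$ then $D=D_i$ and $Z=\{O\}$, and there are either at most two cone points, or three with $\sum 1/n_p>1$. These are resolution graphs of quotient singularities~\cite{Br}, which we have excluded. The second assertion is immediate from the formula for $\chi(B_i)$.
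\end{proof}

If $D_i$ is not compact, then $B_i$ is a punctured disc, or a disc with at most one cone point. So in every case the universal orbifold cover of $B_i$ is $\CC$ or $\HH$. The orbifold fundamental group acts on it faithfully, and a loop around a node has infinite order in this group.

\subsection{}\label{tree}
We use the plumbing description of $U$ (see~\cite{Mu} and~\cite{Ne}). Up to homotopy, $U$ is a union of Seifert manifolds $M_i$ with base $B_i$, glued along one torus for each node. The piece $M_i$ is the boundary of a tubular neighbourhood of $D_i$ away from the nodes, and its generic fibre is the positive meridian of $D_i$. By the previous paragraph the pieces are aspherical and the tori are $\pi_1$-injective in them. Therefore $U$ is aspherical, the fundamental groups of the pieces inject in $G$, and $G$ acts without inversions on the Bass--Serre tree $\calT$ of the decomposition~\cite{SW}. The vertices and edges of $\calT$ are the components of the preimages in $\hat U$ of the pieces and of the tori.

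If the vertex $v$ lies over $D_i$, we write $B_v$ for $B_i$, and $z_v$ for the number attached in paragraph~\ref{model} to the strict transform of $D_i$. The stabilizer $G_v$ is a central extension
$$1\to\langle h_v\rangle\to G_v\to\Gamma_v\to 1,$$
where $h_v$ is the meridian, which has infinite order, and $\Gamma_v$ is the deck group of the universal orbifold cover $\hat B_v$ of $B_v$. The stabilizer of an edge $[u,v]$ is free abelian with basis $h_u,h_v$. It is the preimage in $G_v$ of an infinite cyclic subgroup of $\Gamma_v$, generated by a loop around the corresponding node.

\subsection{}\label{ends}
Let $N$ be a standard neighbourhood of $p\in D$. The group $\pi_1(N\setminus D)$ is the group of a gluing torus in case (a), and the group of a Seifert fibre in case (b). So it injects in $G$, and each component $\hat N$ of the preimage of $N\setminus D$ in $\hat U$ is a universal cover of $N\setminus D$. We put $y=e^{2\pi i\eta}$, and in case (a) also $x=e^{2\pi i\xi}$. In these coordinates $\hat N$ is convex and its stabilizer acts by affine maps:
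\begin{align}
\hat N&=\HH\times\HH, &(\xi,\eta)&\mapsto(\xi+a,\eta+b), &&a,b\in\ZZ, &&\text{in case (a)},\label{acta}\\
\hat N&=\Delta\times\HH, &(x,\eta)&\mapsto(e^{2\pi iqm/n}x,\eta+m/n), &&m\in\ZZ, &&\text{in case (b)}.\label{actb}
\end{align}

An \emph{end} over $p$ is a choice $\hat p$ of a component $\hat N$. This notion does not depend on $N$. The ends over the nodes are the edges of $\calT$. The remaining ends form the disjoint union of the planes $\hat B_v$. If $\hat p\in\hat B_v$, the ends over $N\cap D$ which are contained in $\hat N$ form an open disc $V(\hat N)\subset\hat B_v$ with coordinate $x$. These discs are a basis of the topology of $\hat B_v$.

\begin{definition}
An element $g\in G$ is {\em positive} at the end $\hat p$ if it preserves $\hat N$ and acts on it as in~\eqref{acta} with $a,b>0$, or as in~\eqref{actb} with $m>0$. We denote by $F(g)$ the set of ends at which $g$ is positive.
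\end{definition}

Thus $g$ is positive at an edge $[u,v]$ if and only if $g=h_u^ah_v^b$ with $a,b>0$. A power $h_v^m$ is positive at all the points of $\hat B_v$ if $m>0$, and at none of them otherwise.

Since $Y\to X$ is a proper modification, a short arc $\gamma$ has a unique lifting $\tilde\gamma:\DD\to Y$. Let $\hat\gamma\in\calS_g$ be a marked arc over $\gamma$, and let $N$ be a standard neighbourhood of $\tilde\gamma(0)$. For large $r$ the set $\hat\gamma(\overline\HH+ir)$ lies in a single component $\hat N$, which is then preserved by $g$. The corresponding end $c(\hat\gamma)$ is the \emph{centre} of $\hat\gamma$. The functions $x$ and $y$ in case (a), and $y^n$ in case (b), vanish at $\tilde\gamma(0)$, so they have positive winding number along $\tilde\gamma$. Hence $g$ is positive at the centre, and we get a map
$$c:\calS_g\to F(g).$$

\section{The centres of a given class}\label{centres}

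In this section we determine $F(g)$. An element which is positive at two ends fixes the path between them in $\calT$, so we first see what happens at an interior vertex of such a path.

Let $[u,v]$ and $[v,w]$ be two different edges. A vertex over a non-compact component has at most one edge, because the fundamental group of a punctured disc is generated by the loop around the puncture. Hence $v$ lies over a compact component. In particular $z_v>0$, and $\chi(B_v)\leq 0$ by Lemma~\ref{euler}.

\subsection{Negative Euler characteristic}

\begin{lema}\label{hyperbolic}
If $\chi(B_v)<0$, every element of $G$ which fixes $[u,v]$ and $[v,w]$ is a power of $h_v$.
\end{lema}
\begin{proof}
The group $\Gamma_v$ is a Fuchsian group of finite covolume, and the edges at $v$ correspond bijectively to its parabolic fixed points. The non-trivial elements in the stabilizer of such a point are parabolic, so they fix no other point of the circle at infinity.
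\end{proof}

\subsection{Zero Euler characteristic}

\begin{lema}\label{flat}
If $\chi(B_v)=0$, the edges $[u,v]$ and $[v,w]$ have the same stabilizer, and there is an integer $b$ such that
$$h_uh_w=h_v^b\qquad\text{and}\qquad bz_v>z_u+z_w.$$
\end{lema}
\begin{proof}
Let $-e$ be the self-intersection of the component of $\tilde D$ which corresponds to $v$. We apply Mumford's relations between meridians~\cite{Mu} in the two cases of Lemma~\ref{euler}.

If $B_v=\CC^*$, there are exactly two edges at $v$, one for each node, and both have stabilizer $G_v$. The relation is $h_uh_w=h_v^e$, and~\eqref{negative} gives $ez_v>z_u+z_w$.

In the other case each of the two twigs is a single $(-2)$-curve. Their meridians $c_1,c_2$ can be chosen so that
$$c_1^2=c_2^2=h_v,\qquad c_1c_2h_u=h_v^e.$$
The stabilizer of $[u,v]$ has index $2$ in $G_v$ and does not contain $c_1$. So there are exactly two edges at $v$, they have the same stabilizer, and $w=c_1u$. We get $h_u=h_v^ec_2^{-1}c_1^{-1}$ and $h_w=c_1h_uc_1^{-1}=h_v^{e-1}c_1c_2^{-1}$, hence $h_uh_w=h_v^{2e-2}$. Let $z',z''$ be the numbers attached to the two $(-2)$-curves. By~\eqref{negative} we have $2z'>z_v$, $2z''>z_v$ and $ez_v>z'+z''+z_u$. Therefore $(2e-2)z_v>2z_u=z_u+z_w$.
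\end{proof}

\subsection{The general case}

\begin{prop}\label{rigidity}
If $F(g)$ is not empty, then either it consists of a single end, or $F(g)=\hat B_v$ and $g=h_v^m$ for some vertex $v$ and some $m>0$.
\end{prop}
\begin{proof}
Suppose first that $F(g)$ contains a point $\hat p\in\hat B_v$ and that $g$ is not a power of $h_v$. The image of $g$ in $\Gamma_v$ is non-trivial and has finite order. So $g$ fixes no edge at $v$, and hence $v$ is its only fixed point in $\calT$. A non-trivial automorphism of $\CC$ or $\HH$ has at most one fixed point. Thus $\hat p$ is the only end fixed by $g$, and $F(g)=\{\hat p\}$.

In the remaining case we call a vertex $v$ \emph{positive} if $g=h_v^m$ with $m>0$, and we call an edge positive if it belongs to $F(g)$. Then $F(g)$ is the union of the positive edges and of the planes $\hat B_v$ of the positive vertices. We have to show that $\calT$ has only one positive cell.

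Suppose that $\sigma\neq\sigma'$ are positive cells, and let $v_0,\dots,v_k$ be the vertices of the smallest segment which contains both. The element $g$ fixes this segment. We write $h_j$ and $z_j$ for $h_{v_j}$ and $z_{v_j}$. If $k=1$ we get two different expressions for $g$ in the basis $h_0,h_1$, which is impossible. So $k\geq 2$, and we may assume that $\sigma$ is $v_0$ or $[v_0,v_1]$, and that $\sigma'$ is $v_k$ or $[v_{k-1},v_k]$.

Let $l\geq 1$ be the first index such that $l=k$ or $\chi(B_{v_l})<0$. By Lemma~\ref{flat} all the edges between $v_0$ and $v_l$ have the same stabilizer. It is isomorphic to $\ZZ^2$, it contains $g$, and we write it additively. For $0<j<l$ we have
\begin{equation}\label{recursion}
h_{j-1}+h_{j+1}=b_jh_j,\qquad b_jz_j>z_{j-1}+z_{j+1},\qquad z_j>0.
\end{equation}
Normalize the determinant on this lattice by $\det(h_0,h_1)=1$. By~\eqref{recursion} we have $\det(h_{j-1},h_j)=1$ for $1\leq j\leq l$. Putting $a_j:=\det(g,h_j)$, we obtain
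\begin{equation}\label{expansion}
g=a_jh_{j-1}-a_{j-1}h_j\qquad(1\leq j\leq l).
\end{equation}
Since $\sigma$ is positive, $a_1>0$ and $a_0\leq 0$.

We claim that $a_j>0$ for $1\leq j\leq l$. Define $W_j:=a_jz_{j-1}-a_{j-1}z_j$, so that $W_1\geq 0$. Assume that $a_j>0$ and $W_j\geq 0$ for some $j$ with $0<j<l$. By~\eqref{recursion} we have $a_{j-1}+a_{j+1}=b_ja_j$, and therefore
$$W_{j+1}-W_j=a_j(b_jz_j-z_{j-1}-z_{j+1})>0.$$
Hence $W_{j+1}>0$, that is $a_{j+1}z_j>a_jz_{j+1}\geq 0$. So $a_{j+1}>0$, and the claim follows by induction.

If $l<k$, then $g$ is a multiple of $h_l$ by Lemma~\ref{hyperbolic}, which contradicts $a_l>0$. If $l=k$, the coefficient of $h_k$ in~\eqref{expansion} is $-a_{k-1}<0$, which contradicts the positivity of $\sigma'$.
\end{proof}

\section{The Main Theorem outside the quotient case}\label{aspherical}

\begin{theo}\label{nonquotient}
Outside the quotient case, for every $g\in G$ the centre map $c:\calS_g\to F(g)$ is continuous and is a weak homotopy equivalence. In particular the Main Theorem holds.
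\end{theo}
\begin{proof}
We may assume that $F(g)$ is not empty. By Proposition~\ref{rigidity} it is contractible. Since $U$ is aspherical, $\calP_g$ is weakly contractible. So the first assertion implies~\eqref{goal}. We prove the first assertion in three steps.

\medskip
\textsc{Step 1: the lifting $\tilde\gamma:\DD\to Y$ depends continuously on $\hat\gamma\in\calS_g$.}

The surface $Y$ has only quotient singularities, and the compact components of $D$ have a negative definite intersection matrix. So there is an effective Cartier divisor $A$, supported on these components, such that $-A$ is very ample over $X$. (If there are no compact components, then $Y=X$ and $A=0$.) As the representative $X$ is small, there are holomorphic functions $f_0,\dots,f_r$ on $X$ which generate $\calO_Y(-A)$ and embed $Y$ in $X\times\PP^r$.

Let $e(\gamma)$ be the least order at $t=0$ of the functions $f_j\circ\gamma$. It is the order along $\tilde\gamma$ of a local equation of $A$, that is, the winding number of this equation along the class $g\in\pi_1(N\setminus D)$. So it depends only on $g$ and on the centre $c(\hat\gamma)$. If $F(g)$ is a single end, $e(\gamma)$ is therefore constant on $\calS_g$. If $F(g)=\hat B_v$ and $g=h_v^m$, it equals $m$ times the coefficient in $A$ of the component under $v$, and it is again constant. By Proposition~\ref{rigidity} there is no other case. Call this constant $e$.

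The functions $t^{-e}f_j(\gamma(t))$ are holomorphic and have no common zero in $\DD$. By the maximum principle they depend continuously on $\gamma$. They are the homogeneous coordinates of the projection of $\tilde\gamma$ to $\PP^r$, and this proves Step 1.

\medskip
\textsc{Step 2: the marked arcs inside one chart form a convex set.}

Let $\hat p\in F(g)$ be given by the component $\hat N$. Let $\calS_g(\hat N)$ be the set of all continuous maps $\overline\HH\to\hat N$ which are holomorphic in $\HH$ and satisfy $\hat\gamma(w+1)=g\,\hat\gamma(w)$. By~\eqref{acta} and~\eqref{actb} this set is convex. It is not empty, since it contains $(aw+i,bw+i)$ in case (a) and $(0,mw/n+i)$ in case (b).

We check that its elements are marked arcs. Put $n=1$ in case (a). The coordinates $x$ and $y$ of such a map are bounded holomorphic functions of $\tau=e^{2\pi iw/n}$. They extend to $\tau=0$, with values in $\Delta$ by the maximum principle. The function $y$ has positive winding number and no zeros with $\tau\neq 0$, so it vanishes at $\tau=0$. Hence the induced map $\DD\setminus\{0\}\to N\setminus D$ extends holomorphically to $\DD$ and sends $0$ to $D$. Its projection to $X$ is a short arc.

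So $\calS_g(\hat N)$ is the subspace of $\calS_g$ formed by the marked arcs with image in $\hat N$, and it is contractible.

\medskip
\textsc{Step 3: conclusion.}

With the notation of Step 2, put $V=F(g)$ if this set is a single end, and $V=V(\hat N)$ if $F(g)=\hat B_v$. Let $\hat\gamma_0\in c^{-1}(V)$. Choose $r$ such that $\tilde\gamma_0$ maps the disc $\{|t|\leq e^{-2\pi r}\}$ into $N$. Then $\hat\gamma_0(\overline\HH+ir)\subset\hat N$. By Step 1, for all $\hat\gamma$ near $\hat\gamma_0$ the lifting $\tilde\gamma$ maps the same disc into $N$. Since also $\hat\gamma(ir)\in\hat N$ for $\hat\gamma$ near $\hat\gamma_0$, connectedness gives
$$\hat\gamma(\overline\HH+ir)\subset\hat N.$$

This has two consequences. First, $c^{-1}(V)$ is open, so $c$ is continuous. Second, for a compact family in $c^{-1}(V)$ one value of $r$ works for all its members. Shrinking does not change centres, so it deforms the family inside $c^{-1}(V)$ into the contractible subset $\calS_g(\hat N)\subset c^{-1}(V)$. Thus $c^{-1}(V)$ is weakly contractible. The sets $V$ are contractible and form a basis of $F(g)$, and Theorem~\ref{mccord} finishes the proof.
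\end{proof}

\begin{cor}\label{list}
Outside the quotient case, the components of $\ShArc(X,Z)$ and their weak homotopy types are the following:
\begin{enumerate}[(i)]
\item one copy of the Seifert piece $M_i$ for each component $D_i$ and each $m\geq 1$;
\item one circle for each cone point $p$ and each $m\geq 1$ not divisible by $n_p$;
\item one torus $S^1\times S^1$ for each node and each pair $a,b\geq 1$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{nonquotient} the components correspond to the conjugacy classes of the elements $g$ with $F(g)\neq\emptyset$, and the component of $g$ is a $K(C(g),1)$. By Proposition~\ref{rigidity} such an element determines exactly one datum of the list. Two elements have the same datum if and only if they are conjugate, because $G$ acts transitively on the ends over each point of $D$. The group $C(g)$ preserves $F(g)$. Conversely, the stabilizer of $F(g)$ is $G_v$, $\ZZ$ or $\ZZ^2$ in the three cases, and $g$ is central in it. So this stabilizer is $C(g)$.
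\end{proof}

\section{The quotient case}\label{quotient}

In this section the dimension plays no role.

\begin{theo}\label{finite}
Let $n\geq 2$, and let $G\subset U(n)$ be a finite group acting freely on $\CC^n\setminus\{0\}$. For $(X,O)=(\CC^n,0)/G$, the inclusion of $\ShArc(X,O)$ in $\Lambda(X\setminus\{O\})$ is a weak homotopy equivalence.
\end{theo}

Let $R$ be the Banach algebra of continuous functions on $\DD$ which are holomorphic in the interior. We regard it as an algebra of functions on the unit circle. Put $\Lambda_0:=\Lambda(\CC^n\setminus\{0\})$ and
$$\calL:=R^n\cap\Lambda_0,\qquad\calH:=\{f\in R^n:\ f(t)\neq 0\ \text{for all}\ t\in\DD\setminus\{0\}\}.$$
We have $\calH\subset\calL\subset\Lambda_0$. We show that both inclusions are weak equivalences, and then deduce the theorem.

\subsection{Removing the returns}

\begin{lema}\label{returns}
The inclusion $\calH\subset\calL$ is a weak homotopy equivalence.
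\end{lema}
\begin{proof}
Consider a compact family in $\calL$. Choose $0<r_0<r_1<1$ such that no member vanishes at a point with $|t|\geq r_0$. For $s\in[0,1]$ let $\lambda_s:[0,1]\to[0,1]$ be the piecewise linear function which takes the values $0$, $(1-s)r_0$, $r_1$, $1$ at the points $0$, $r_0$, $r_1$, $1$. Define $\phi_s:\DD\to\DD$ by $\phi_s(re^{i\theta})=\lambda_s(r)e^{i\theta}$.

Let $\beta_a(t)=(t-a)/(1-\bar at)$. For a non-zero $u\in R$ put
$$u^s:=u\prod_a\frac{\beta_{\phi_s(a)}}{\beta_a},$$
where $a$ runs over the zeros of $u$ with $|a|<r_1$, repeated according to multiplicity. Put $0^s:=0$. Then $u^s\in R$ and $u^0=u$. We have $|u^s|=|u|$ on the unit circle, and the zero set of $u^s$ is the image under $\phi_s$ of the zero set of $u$.

The map $(u,s)\mapsto u^s$ is continuous. At $u=0$ this follows from $\|u^s\|=\|u\|$. If $u\neq 0$, choose $r\in(r_1,1)$ such that $u$ has no zeros of modulus $r$. The product may be taken over all the zeros with $|a|<r$, because the additional factors equal $1$. By Rouch\'e's theorem these zeros form a divisor of constant degree which varies continuously near $u$. So $u^s$ varies continuously on the unit circle, hence in $R$.

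We apply this deformation to each coordinate of each member $f$ of the family. The result $f^s$ stays in $\calL$. For $s<1$ the map $\phi_s$ is a homeomorphism fixing $0$, so $f^s\in\calH$ whenever $f\in\calH$. The preimage under $\phi_1$ of a point $t\neq 0$ is a single point, of modulus greater than $r_0$, and $f$ does not vanish there. So $f^1\in\calH$ for every member of the family. The first criterion of paragraph~\ref{criteria} applies.
\end{proof}

\subsection{Removing the poles}

\begin{lema}\label{poles}
The inclusion $\calL\subset\Lambda_0$ is a weak homotopy equivalence.
\end{lema}
\begin{proof}
We show first that multiplication by $t$ is a weak equivalence from $\calL$ to itself. The evaluation $f\mapsto f(1)$ is a $GL_n(\CC)$-equivariant map from $\calL$ to the homogeneous space $\CC^n\setminus\{0\}$, so it is a fibre bundle. Multiplication by $t$ preserves each fibre, and it suffices to consider the fibre $\calL_*$ over the first basis vector $e_1$.

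Let $J$ be the nilpotent matrix with $Je_1=e_2$ and $Je_j=0$ for $j\geq 2$. Put
$$M_s(t):=\big((1-s)t-s\big)I+s(1-s)J,\qquad s\in[0,1].$$
For $|t|=1$ this matrix is invertible unless $(s,t)=(1/2,1)$, and $M_{1/2}(1)e_1=e_2/4\neq 0$. So $M_sf\in\calL$ for every $f\in\calL_*$. Choose a path $Q_s$ in $GL_n(\CC)$ with $Q_0=I$ and $Q_sM_s(1)e_1=e_1$. Then $f\mapsto Q_sM_sf$ is a homotopy of self-maps of $\calL_*$. It starts at multiplication by $t$ and ends at the homeomorphism $f\mapsto -Q_1f$, as we wanted.

It follows that the inclusions $\calL\subset t^{-m}\calL$ are weak equivalences for all $m\geq 0$. Now take a map $(D^k,S^{k-1})\to(\Lambda_0,\calL)$. The Fej\'er means of a loop converge to it, uniformly on compact families of loops. So for large $m$ the linear homotopy from each loop to its $m$-th Fej\'er mean stays in $\Lambda_0$. It keeps the loops of $\calL$ inside $\calL$, and it ends in $t^{-m}\calL$. The resulting map to the pair $(t^{-m}\calL,\calL)$ can then be deformed into $\calL$.
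\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By paragraph~\ref{arcs} we may take $X=\CC^n/G$, so that $\hat U=\CC^n\setminus\{0\}$. Given $g\in G$, choose coordinates in which $g$ is diagonal, with eigenvalues $e^{2\pi i\alpha_j}$ and $0<\alpha_j\leq 1$. The formula
$$\ell_j(s)=e^{2\pi i\alpha_js}f_j(e^{2\pi is})$$
defines a homeomorphism $\ell\mapsto f$ from $\calP_g$ to $\Lambda_0$.

The path $\ell$ is a marked arc if and only if $f$ extends to a holomorphic map without zeros on $\DD\setminus\{0\}$ such that $|t|^{\alpha_j}f_j(t)\to 0$ as $t\to 0$, for every $j$. Since $0<\alpha_j\leq 1$, the last condition holds exactly when $f$ is holomorphic at $0$. Hence the pair $(\calP_g,\calS_g)$ is homeomorphic to $(\Lambda_0,\calH)$. In particular $\calS_g$ is never empty, and~\eqref{goal} follows from Lemmas~\ref{returns} and~\ref{poles}.
\end{proof}

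Every quotient surface singularity is of the form considered in Theorem~\ref{finite}. So the Main Theorem is proved for normal surfaces.

\begin{cor}\label{dichotomy}
Let $(X,O)$ be a normal surface singularity with link $L$.
\begin{enumerate}[(i)]
\item The component of $\ShArc(X,O)$ with boundary class $g\in\pi_1(L)$ has fundamental group $C(g)$.
\item If $(X,O)$ is a quotient singularity, every component has Betti numbers $b_1=0$ and $b_k=1$ for all $k\neq 1$. Otherwise every component is aspherical and has no homology above degree $3$.
\item The weak homotopy type of $\ShArc(X,O)$ depends only on the oriented homeomorphism type of $L$.
\end{enumerate}
\end{cor}
\begin{proof}
Outside the quotient case, (i) and (ii) follow from Corollary~\ref{list} and its proof. So does (iii), because the oriented link determines the graph of the minimal good resolution~\cite{Ne}.

In the quotient case (iii) is clear from Theorem~\ref{finite}. The component of $g$ is weakly equivalent to $\calP_g/C(g)$. The space $\calP_g\simeq\Lambda S^3\cong S^3\times\Omega S^3$ is simply connected and has Poincar\'e series $(1+x^3)/(1-x^2)$. The finite group $C(g)$ acts freely on it. The action on homology is trivial, because the action on $\calP_g$ extends to the centralizer of $g$ in $U(2)$, which is connected. This gives (i) and (ii).
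\end{proof}

\section{Non-normal surfaces and threefolds}\label{last}

\subsection{}
Let $(X,O)$ be any reduced surface germ, and let $\nu:X'\to X$ be the normalization. Put $Z':=\nu^{-1}(Z)$. Then $X'$ is a disjoint union of small representatives of normal germs, defined by the function $\rho\circ\nu$. Since $Z$ contains the singular locus, $\nu$ identifies $X'\setminus Z'$ with $U$. Every short arc of $(X,Z)$ lifts uniquely to a short arc of $(X',Z')$, and every short arc of $(X',Z')$ projects to one of $(X,Z)$. So, by paragraph~\ref{arcs}, $\ShArc(X,Z)$ and $\ShArc(X',Z')$ are the same subspace of $\Lambda U$. Applying Theorems~\ref{nonquotient} and~\ref{finite} to the connected components of $X'$ completes the proof of the Main Theorem.

\subsection{}
Finally we show that the Main Theorem fails in dimension three. Let $F\subset\PP^3$ be a smooth Kobayashi hyperbolic surface; such surfaces exist by~\cite{BG}. Let $X\subset\CC^4$ be the affine cone over $F$. Its link $L$ is simply connected, and $\pi_2(L)=H_2(L,\ZZ)$ has rank $b_2(F)-1>0$. So $\Lambda L$ is connected and has infinite fundamental group.

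The short arcs of order one are the maps $t\delta(t)$ with $\delta:\DD\to X\setminus\{O\}$. They form an open subset of $\ShArc(X,O)$, and the homotopy $\delta(rt)$, $0\leq r\leq 1$, shows that this subset is homotopy equivalent to $L$.

It is also closed. Indeed, suppose that arcs $t\delta_k$ of order one converge to a short arc $t\delta$. By hyperbolicity a subsequence of the induced maps to $F$ converges near $t=0$. So there are a coordinate $x$ of $\CC^4$ and a constant $C$ such that $\|\delta_k\|\leq C|x\circ\delta_k|$ on a fixed disc around $0$, along this subsequence. The functions $x\circ\delta_k$ have no zeros on this disc, and their limit is not identically zero. By Hurwitz's theorem $\delta(0)\neq 0$.

Thus $\ShArc(X,O)$ has a simply connected component, and this component is not weakly equivalent to $\Lambda L$.

\end{document}
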